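\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\DTTR}{\mathsf{DTTR}}
\newcommand{\TTRT}{\mathsf{TTRT}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\Otwo}{\mathrm{O}_2^p}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Reductions to the time-bounded random strings:\\a proof without games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits a theorem of Allender, Buhrman, Friedman and Loff about
the languages that reduce in polynomial time to the time-$t$-bounded
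Kolmogorov-random strings for every large $t$ and every time-efficient
universal machine. They placed these languages in $\Ppoly$, and in $\PSPACE$
with a small amount of advice.

We give a short proof, in which the time bound is chosen after the
diagonalization. It needs no advice, it applies to adaptive reductions, and it
yields both bounds at once, by placing the languages in the oblivious symmetric
alternation class $\Otwo$. A separate argument shows that this last bound is
exact.
\end{abstract}

\section{Introduction}

The set of Kolmogorov-random strings is a useful oracle for efficient
computation. With it, polynomial time captures $\PSPACE$ if queries are
adaptive \cite{power}, and $\BPP$ if they are not \cite{bfkl}. Upper bounds
appear when one asks for a reduction under every choice of universal prefix
machine. The languages that always have a polynomial-time truth-table reduction
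form a class $\DTTR$, which is contained in $\PSPACE$ \cite{afg,cdelm}. It was
conjectured that $\DTTR=\BPP$ \cite{cie}, although this is now known to fail
unless the exponential-time hierarchy collapses \cite{hir}.

While studying that conjecture, Allender, Buhrman, Friedman and Loff
\cite{abfl} introduced $\TTRT$, the corresponding class for Kolmogorov
complexity with a large time bound. Their main theorem is that
\begin{equation}\label{eq:abfl}
  \TTRT\subseteq\PSPACE/\alpha(n)\cap\Ppoly
\end{equation}
for every computable, nondecreasing, unbounded $\alpha$. They also removed the
advice for a subclass $\TTRT'$, defined using slower universal machines, and
noted that both classes contain $\BPP$ by the work of \cite{bfkl}. The space
bound is the hard part. Its proof adapts the games of \cite{afg}: the universal
machine and the diagonalizer take turns making queries nonrandom, each within a
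budget, and a game is abandoned whenever the universal machine overspends. This
suggests the following.

\medskip
\textbf{Question:} \emph{Are the games needed when complexity is time-bounded?}
\medskip

They are not. In \cite{abfl} a rapidly growing time bound is fixed in advance.
The diagonalizer must then commit to the short queries before it has time to
compute the status of the long ones, so there is one round for each query
length. It has no time at all to act on the shortest queries, and these become
the advice. We reverse the order. We first search, for as long as it takes, for
an input and a small change to the oracle that make a given reduction err. Only
then do we define the time bound, giving it a \emph{single} value on all the new
lengths involved. This value leaves enough time to repeat the search, and it
cuts off every description that the search did not see. The universal machine
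never gets to reply, and we obtain
\[
  \TTRT\subseteq\Otwo\subseteq\PSPACE\cap\Ppoly .
\]
The only fact about Kolmogorov complexity used in the proof is Kraft's
inequality.

Several ingredients come from earlier work. As in \cite{afg,abfl}, we build a
universal machine that simulates a standard one on some programs and uses the
others to compress strings of our choosing. Slowing down the simulation by a
polynomial is a device from \cite{abfl}, and our stages resemble Ladner's
delayed diagonalization \cite{ladner}. Hirahara and Kawamura \cite{hk} proved a
$\PSPACE\cap\Ppoly$ bound for a time-bounded class defined with plain
complexity, and a $\Sigma_2^p\cap\Ppoly$ bound for a class of reductions
restricted to queries of logarithmic length. The idea of simulating a reduction
by symmetric alternation, with the oracle assembled from the sets offered by two
provers, is taken from Hirahara and Watanabe \cite{hw} and Hirahara \cite{hir}.
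Their upper bounds assume that one reduction works for every dense set of random
strings. In $\TTRT$ the reduction may change with the oracle, and the purpose of
our construction is to show that a robust reduction exists all the same.

The paper is arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:robust} we show that a reduction which tolerates small
changes to its oracle puts its language in $\Otwo$.
\item In Section~\ref{sec:main} we diagonalize against all other reductions.
This proves (\ref{eq:abfl}) without advice.
\item In Section~\ref{sec:converse} we prove the converse, so that
$\TTRT=\TTRT'=\Otwo$.
\end{itemize}
Our main contribution is the new proof of (\ref{eq:abfl}), which consists of
Proposition~\ref{kraft}, Lemma~\ref{robust} and Section~\ref{sec:main}. The rest
is not needed for it.

\section{Preliminaries}

Machines are multitape Turing machines, and every computation takes at least one
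step. Polynomial-time Turing and truth-table reducibility are written $\le^p_T$
and $\le^p_{tt}$. For a set $A$ of strings, $A^{[m,n)}$ consists of the $z\in A$
with $m\le|z|<n$; the sets $A^{<n}$, $A^{\le n}$ and $A^{\ge n}$ are defined
likewise. A \emph{time bound} is a nondecreasing time-constructible function
$t(n)\ge n$.\footnote{We take time-constructible to mean computable from $1^n$
in $O(t(n))$ steps. If $t(n)\ge 2n$ for large $n$, as holds for the bounds we
build, this is equivalent to being the exact running time of a machine
\cite{kob}.} Every computable function lies below some time bound.

A \emph{prefix machine} is one whose halting inputs form a prefix-free set. For
such a machine $U$, let $K_U(z)$ be the least length of a program $p$ with
$U(p)=z$, and let $K_U^t(z)$ be the least length of one that also halts in fewer
than $t(|z|)$ steps. The set of random strings
$R_{K_U^t}=\{z:K_U^t(z)\ge|z|\}$ is decidable. The next two definitions are
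those of \cite{abfl}.

\begin{defi}
A prefix machine $U$ is an \emph{$f$-efficient universal} machine if for each
prefix machine $M$ there is a constant $c_M$ such that $K_U\le K_M+c_M$, and
$K_U^{t}\le K_M^{t'}+c_M$ for all time bounds with $t(n)>f(t'(n))$. It is
\emph{time-efficient} if this holds with $f(s)=s^c$ for some integer $c$.
\end{defi}

\begin{defi}
A language $L$ is in $\TTRT$ if, for some time bound $t_0$, we have
$L\le^p_{tt}R_{K_U^t}$ whenever $U$ is time-efficient and $t\ge t_0$ is a time
bound. It is in $\TTRT'$ if, for each computable $f$, the same holds with
``$f$-efficient'' in place of ``time-efficient'' (and $t_0$ depending on $f$).
\end{defi}

All languages in these classes are decidable. We compare them with a class of
Chakaravarthy and Roy \cite{cr}.

\begin{defi}
A language $L$ is in $\Otwo$ if there is a polynomial-time predicate $V(x,y,z)$,
with $|y|=|z|$ a fixed polynomial in $|x|$, such that for each $n$ there are
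certificates $y_n,z_n$ with the following property. For all $x\in\bits^n$,
\[
  x\in L\ \Rightarrow\ \forall z\ V(x,y_n,z)=1,
  \qquad
  x\notin L\ \Rightarrow\ \forall y\ V(x,y,z_n)=0 .
\]
\end{defi}

In that case $x\in L$ if and only if $\exists y\,\forall z\ V(x,y,z)=1$, and also
$L(x)=V(x,y_n,z_n)$. Hence $\Otwo\subseteq\PSPACE\cap\Ppoly$.

The \emph{weight} of a set of strings is $w(A)=\sum_{z\in A}2^{-|z|}$. We use the
two directions of Kraft's inequality \cite{lv} in the following form.

\begin{prop}\label{kraft}
\leavevmode
\begin{enumerate}
\item For any prefix machine $U$, the set $\{z:K_U(z)<|z|\}$ has weight at most
$1$.
\item Given a finite set $B$ with $w(B)\le2^{-k}$, one can find in polynomial
time a prefix-free code for $B$ in which each $z$ has a codeword of length
$|z|-k$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify a string $p$ with the dyadic interval $[0.p,\,0.p+2^{-|p|})$, so that
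prefix-free sets are families of disjoint subintervals of $[0,1)$. In (1), each
$z$ has its own program, whose interval is longer than $2^{-|z|}$. For (2), list
$B$ by nondecreasing length and lay intervals of lengths $2^{k-|z|}$ end to end,
starting at $0$. Each begins at a multiple of its length, and so is dyadic.
\end{proof}

\section{Why robust reductions are weak}\label{sec:robust}

\subsection{Small circuits and small space from one verifier}

In the following lemma, think of $A$ as the set of \emph{non}random strings, and
of $B$ as some further strings that we could afford to compress.

\begin{lem}\label{robust}
Let $A$ have finite weight, let $\eps>0$ be rational, and let $M$ be an oracle
machine with a polynomial clock. If $M^{A\cup B}$ decides $L$ for every finite
$B$ with $w(B)\le\eps$, then $L\in\Otwo$.
\end{lem}

\begin{proof}
Fix a finite $A_0\subseteq A$ with $w(A\setminus A_0)\le\eps/2$. Let $p(n)$ be
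the clock of $M$, and for inputs of length $n$ let $\ell$ be least with
$p(n)2^{-\ell}\le\eps/2$. A certificate is a subset of $\bits^{<\ell}$, written
as a table of $O(p(n))$ bits. Any set of weight more than $\eps/2$ is read as
$\varnothing$. The verifier $V(x,Y,Z)$ runs $M$ on $x$. It answers ``yes'' to
queries of length at least $\ell$, and answers shorter queries according to
$A_0\cup Y\cup Z$.

Suppose that one of $Y,Z$ is $(A\setminus A_0)^{<\ell}$. Call the other one $W$,
and let $Q$ be the set of queries of length at least $\ell$ asked in this run.
Then $B=W\cup Q$ has weight at most $\eps/2+p(n)2^{-\ell}\le\eps$, and every
answer given agrees with $A\cup B$. So $V$ outputs $L(x)$. Thus
$(A\setminus A_0)^{<\ell}$ serves as both $y_n$ and $z_n$.
\end{proof}

\subsection{Small circuits from a single universal machine}

It is also shown in \cite{abfl} that the $\Ppoly$ bound alone does not require
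varying the machine. That argument is already short, and we do not improve on
it. We recall it for completeness; it is not used later.

\begin{prop}[\cite{abfl}]
Fix a time-efficient $U$. If $L\le^p_T R_{K_U^t}$ for all time bounds $t\ge t_0$,
then $L\in\Ppoly$.
\end{prop}

\begin{proof}
Let $L$ be decidable within a time bound $T(n)\ge t_0(n)+2^n$. Take a time bound
with $t(m)\ge T(2^m)$ and $t(m+1)\ge2^{t(m)}$, and let $M$ reduce $L$ to
$R=R_{K_U^t}$ with clock $n^c+c$. Put $\ell=(2c+3)\lceil\log n\rceil$. Consider
the prefix machine that reads $n$ and $j\le n^c+c$, encoded in
$(2c+2)\log n+O(1)$ bits, computes $R^{\le\ell}$, finds the first
$x\in\bits^n$ on which $M$ errs with this oracle, and prints the $j$th query of
that run. It takes $t(\ell)^{O(1)}$ steps, and every fixed power of $t(\ell)$ is
eventually below $t(\ell+1)$. So for large $n$, any string longer than $\ell$
that it prints lies outside $R$. All answers in the erring run then agree with
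$R$, which is impossible. Hence for large $n$ there is no such $x$, and
$R^{\le\ell}$ is correct advice.
\end{proof}

\section{Polynomial Space without Advice}\label{sec:main}

We now come to the main result.

\begin{thm}\label{main}
Let $L$ be a decidable language outside $\Otwo$, and let $t_0$ be a time bound.
There are a time-efficient universal prefix machine $U$ and a time bound
$t\ge t_0$ such that $L\not\le^p_T R_{K_U^t}$. In particular,
\[
  \TTRT\subseteq\Otwo\subseteq\PSPACE\cap\Ppoly .
\]
\end{thm}

Fix a time bound $T\ge t_0$ such that $T(n)\ge2^{2^n}$ and $L$ is decidable in
time $T$. Fix a time-efficient universal machine $U_0$, and put
\[
  N_s=\{z:\ U_0(p)=z\text{ in fewer than $s$ steps, for some $p$ with }
  |p|\le|z|-2\}.
\]
These sets increase with $s$, and their union $N$ has finite weight by
Proposition~\ref{kraft}. Let $M_1,M_2,\ldots$ be the standard list of
polynomial-time oracle machines, where $M_e$ has clock $|x|^e+e$. It suffices to
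make each $M_e$ fail to decide $L$ when its oracle is the \emph{complement} of
$R_{K_U^t}$.

\subsection{Description of the construction}

We define lengths $0=n_0<n_1<\cdots$ and sets $D_e\subseteq\bits^{<n_e}$,
starting from $D_0=\varnothing$. The set $D_e$ will turn out to consist of the
nonrandom strings of length below $n_e$.

\medskip
\noindent\textbf{Stage $e\ge1$.} Let $m=n_{e-1}$. For $n=m+1,m+2,\ldots$, try all
strings $x$ with $|x|^e+e<n$ and all sets $B\subseteq\bits^{[m,n)}$ with
$w(B)\le2^{-e-2}$, until
\[
  M_e^{D}(x)\ne L(x),\qquad\text{where }
  D=D_{e-1}\cup N_{T(n)}^{[m,n)}\cup B .
\]
Let $n_e,x_e,B_e,D_e$ be the first values of $n,x,B,D$ for which this happens.

\begin{clm}\label{ends}
Every stage ends, and stages $1,\ldots,e$ together take time bounded by a fixed
polynomial in $T(n_e)$.
\end{clm}

\begin{proof}
Apply Lemma~\ref{robust} to $A=D_{e-1}\cup N^{\ge m}$ and $\eps=2^{-m-e-2}$.
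Since $L\notin\Otwo$, there are an input $x$ and a finite $B$ with $w(B)\le\eps$
and $M_e^{A\cup B}(x)\ne L(x)$. Because of its weight, $B$ contains no string
shorter than $m$. For all large $n$, the pair $(x,B)$ is among those to be tried,
and $D$ agrees with $A\cup B$ on the finitely many queries of this computation.
So the stage ends.

Each $n\le n_e$ is tried in just one stage, whose number is at most $n$. Trying
it involves running $U_0$ on fewer than $2^n$ programs for $T(n)$ steps each, and
testing at most $2^n2^{2^n}\le T(n)^2$ pairs $(x,B)$. A test computes $L(x)$ and
simulates fewer than $n$ steps of an oracle machine. All of this is polynomial in
$T(n)$.
\end{proof}

\subsection{Description of the machine and the time bound}

The construction made no reference to $U$ or $t$, and we now define them. Let
$q(r)=ar^d$, for large integers $a$ and $d$. The machine $U$ halts only in the
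following two cases.
\begin{itemize}
\item On input $1^e0p$ with $e\ge1$, it runs stages $1,\ldots,e$ and computes
the code for $B_e$ given by Proposition~\ref{kraft} with $k=e+2$. If $p$ is the
codeword of $z$, it outputs $z$.
\item On input $0p$, it simulates $U_0(p)$. If $U_0$ halts after $r$ steps, then
$U$ idles until it has used $q(r)$ steps in all, and halts with the same
output.\footnote{Exact timing is only a convenience. Any halting time in
$[q(r),q(r+1))$ will do, and for large $a,d$ this is achieved by finishing the
simulation and then waiting $q(r)$ steps.}
\end{itemize}
This is a prefix machine. In the first case, each $z\in B_e$ receives a program
of length $(e+1)+(|z|-e-2)=|z|-1$, whose running time does not depend on $q$. By
Claim~\ref{ends} we can choose $q$ so that, for every $e$, this time is less than
$q(T(n_e))$. Define
\[
  t(m)=q(T(n_e))\qquad\text{for }n_{e-1}\le m<n_e .
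\]

\begin{clm}\label{legal}
The function $t$ is a time bound with $t\ge t_0$, and $U$ is a time-efficient
universal machine.
\end{clm}

\begin{proof}
The function $t$ is nondecreasing, and $t(m)\ge T(m)\ge t_0(m)$. To compute
$t(m)$, run the stages until $n_e>m$ and evaluate $q(T(n_e))$. For large $d$ this
takes $O(t(m))$ steps, by Claim~\ref{ends}.

The machine $U$ simulates $U_0$ with one extra bit and a polynomial slowdown. So
if $U_0$ is time-efficient with exponent $c$, then $U$ is time-efficient with any
exponent $c'$ such that $q(s^c+1)\le s^{c'}$ for all $s\ge2$. (No program halts in
fewer than $s$ steps when $s\le1$.)
\end{proof}

\begin{clm}\label{exact}
For every $e$, the strings of length below $n_e$ outside $R_{K_U^t}$ are exactly
those in $D_e$.
\end{clm}

\begin{proof}
By induction it is enough to consider $z$ with $n_{e-1}\le|z|<n_e$. We have
$q(r)<t(|z|)$ if and only if $r<T(n_e)$. So $z$ has a program $0p$ that is
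shorter than $z$ and halts in time if and only if $z\in N_{T(n_e)}$. A program
beginning with $1$ can output $z$ only if $z\in B_e$, since the other sets $B_j$
occupy other lengths. Finally, each $z\in B_e$ has such a program, of length
$|z|-1$, that halts in time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On input $x_e$, the machine $M_e$ asks only queries shorter than $n_e$. By
Claim~\ref{exact}, with the complement of $R_{K_U^t}$ as its oracle it outputs
$M_e^{D_e}(x_e)\ne L(x_e)$. By Claim~\ref{legal}, $U$ and $t$ are as required.
\end{proof}

Taking $f$ exponential in the definition of $\TTRT'$, the same machine shows that
$\TTRT'\subseteq\Otwo$.\footnote{In detail, let $f(s)=2^{s+b}$. A time-efficient
machine meets the condition for $f$-efficiency outside a fixed finite set of
strings $z$. These are absorbed into $c_M$ provided that each $z$ has some program
running in fewer than $f(|z|)$ steps. To ensure this with an absolute constant
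$b$, number the stages from $2$, and let $U$ print $z$ when given $10$ followed
by a self-delimiting copy of $z$. Such programs are too long to affect
$R_{K_U^t}$.}

\section{Matching the Upper Bound}\label{sec:converse}

The upper bound of Theorem~\ref{main} is exact.

\begin{thm}\label{converse}
$\BPP\subseteq\Otwo=\TTRT=\TTRT'$.
\end{thm}

The first inclusion is known \cite{rs,cr}.\footnote{Amplify so that at most a
$2^{-n}$ fraction of the coin sequences in $\bits^r$ are bad, meaning wrong on
some input of length $n$. For $n>4$ there is a tuple $(y_1,\ldots,y_r)$ such
that, for every $u\in\bits^r$, fewer than half of the $y_i\oplus u$ are bad: a
random tuple fails with probability at most $2^r2^r2^{-nr/2}<1$. The verifier
receives two tuples and takes the majority vote over all $y_i\oplus z_j$.} It
remains to reduce a language in $\Otwo$ to the random strings. We use the oracle
to list a few candidates for the certificates, and let the candidates compete.
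This plan follows Hirahara's characterization of $\mathrm{S}_2^{\exp}$
\cite{hir}. The bound on the list is the collision argument of the leftover hash
lemma \cite{ill}, with a short seed as in \cite{sz}.

Let $L\in\Otwo$ have verifier $V$. The first valid pair of certificates
$v_n=y_nz_n$ is computable from $n$. Let $k$ be its length, where we may assume
$k\ge n$, and put $\lambda=\lceil\log k\rceil$. Identify $\bits^{6\lambda}$ with
the field $F$ of that size, which exhaustive search constructs in time polynomial
in $n$. For $\sigma=(\beta,\gamma)\in F^2$ and a string $u=u_1\cdots u_i$ with
$i\le k$, let
\[
  h_\sigma(u)=\text{the first $5\lambda$ bits of }
  \gamma\sum_{j=1}^{i}u_j\beta^{j-1}.
\]
The concatenation $\sigma h_\sigma(u)$ has length $17\lambda$. Given $U$ and $t$,
call $u$ \emph{plausible} if $\sigma h_\sigma(u)\notin R_{K_U^t}$ for every
$\sigma$.

\begin{clm}\label{plausible}
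There is a time bound $t_0$ such that, for each time-efficient $U$ and time bound
$t\ge t_0$, all prefixes of $v_n$ are plausible when $n$ is large. For each
computable $f$, the same holds for $f$-efficient $U$.
\end{clm}

\begin{proof}
A prefix machine can read $n$ and $i\le k$, encoded in $4\lambda+O(1)$ bits, then
read $\sigma$, and print $\sigma h_\sigma(u)$, where $u$ is the prefix of $v_n$
of length $i$. Only finitely many inputs give outputs of a given length, and they
can be listed effectively. So the running time is below a time bound $t'$ in the
output length. Take $t_0=2^{t'}$ in the first case, and $t_0>f\circ t'$ in the
second. For large $n$ we get
$K_U^t(\sigma h_\sigma(u))\le16\lambda+O(1)<17\lambda$.
\end{proof}

\begin{clm}\label{few}
For large $n$, at most $2^{5\lambda}$ strings of any one length $i\le k$ are
plausible.
\end{clm}

\begin{proof}
Distinct strings of length $i$ define polynomials that agree at fewer than
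$2^\lambda$ points $\beta$. At any other point, their difference multiplied by a
random $\gamma$ is uniform in $F$. So their hash values agree with probability at
most $2\cdot2^{-5\lambda}$.

Suppose that $J\ge1$ strings of length $i$ are plausible. Sample
$\sigma h_\sigma(u)$ by choosing $u$ among them and $\sigma\in F^2$, uniformly
and independently. The sample is always nonrandom. The nonrandom strings have
finite weight, so for large $n$ they make up at most a quarter of
$\bits^{17\lambda}$. By Cauchy--Schwarz and the previous paragraph,
\[
  4\cdot2^{-17\lambda}\le\Pr[\text{two independent samples coincide}]
  \le2^{-12\lambda}\bigl(1/J+2\cdot2^{-5\lambda}\bigr).
\]
Hence $J\le2^{5\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Fix $U$ and $t$ as in Claim~\ref{plausible}, and handle small $n$ by a table. On
an input $x$ of length $n$, query all of the polynomially many strings of length
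$17\lambda$. Plausibility can now be tested in polynomial time. Let $P_0$ contain
just the empty string, and let $P_{i+1}$ consist of the plausible one-bit
extensions of members of $P_i$. By Claim~\ref{few} we reach $P_k$ in polynomial
time, and by Claim~\ref{plausible} it contains $y_nz_n$.

Accept if there is $yz\in P_k$ such that $V(x,y,z')=1$ for all $y'z'\in P_k$. If
$x\in L$, then $y_nz_n$ passes this test. If $x\notin L$, then every candidate
fails against $z'=z_n$. So $\Otwo\subseteq\TTRT\cap\TTRT'$, and
Section~\ref{sec:main} gives the reverse inclusions.
\end{proof}

\section{Conclusion}

Once the time bound is chosen last, a single exhaustive search defeats each
reduction. The resulting bound is exact, and it is the same for truth-table and
Turing reductions. The question from \cite{abfl} of whether $\TTRT=\BPP$ is
therefore the question of whether $\Otwo=\BPP$.

The proof relies on the definition of $\TTRT$ admitting every large time bound,
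including those that stay constant over long intervals. It gives no new upper
bound for $\DTTR$, where there is no deadline and the universal machine can
always reply. We do not know whether the games of \cite{afg} can be avoided in
that setting.

\begin{thebibliography}{ABFL14}

\bibitem[ABFL14]{abfl}
E.~Allender, H.~Buhrman, L.~Friedman, and B.~Loff.
Reductions to the set of random strings: the resource-bounded case.
\emph{Logical Methods in Computer Science}, 10(3:5):1--18, 2014.

\bibitem[ABK$^+$06]{power}
E.~Allender, H.~Buhrman, M.~Kouck\'y, D.~van Melkebeek, and D.~Ronneburger.
Power from random strings. \emph{SIAM Journal on Computing}, 35(6), 2006.

\bibitem[AFG13]{afg}
E.~Allender, L.~Friedman, and W.~Gasarch.
Limits on the computational power of random strings.
\emph{Information and Computation}, 222, 2013.

\bibitem[All12]{cie}
E.~Allender. Curiouser and curiouser: the link between incompressibility and
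complexity. In \emph{Proc.\ CiE}, 2012.

\bibitem[BFKL10]{bfkl}
H.~Buhrman, L.~Fortnow, M.~Kouck\'y, and B.~Loff.
Derandomizing from random strings. In \emph{Proc.\ CCC}, 2010.

\bibitem[CDE$^+$14]{cdelm}
M.~Cai, R.~Downey, R.~Epstein, S.~Lempp, and J.~Miller.
Random strings and tt-degrees of Turing complete c.e.\ sets.
\emph{Logical Methods in Computer Science}, 10(3), 2014.

\bibitem[CR06]{cr}
V.~Chakaravarthy and S.~Roy. Oblivious symmetric alternation.
In \emph{Proc.\ STACS}, 2006.

\bibitem[Hir20]{hir}
S.~Hirahara. Unexpected power of random strings.
In \emph{Proc.\ ITCS}, LIPIcs 151, 41:1--41:13, 2020.

\bibitem[HK18]{hk}
S.~Hirahara and A.~Kawamura. On characterizations of randomized computation using
plain Kolmogorov complexity. \emph{Computability}, 7(1), 2018.
Preliminary version in MFCS 2014.

\bibitem[HW19]{hw}
S.~Hirahara and O.~Watanabe. On nonadaptive reductions to the set of random
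strings and its dense subsets. ECCC report TR19-025, 2019.

\bibitem[ILL89]{ill}
R.~Impagliazzo, L.~Levin, and M.~Luby.
Pseudo-random generation from one-way functions. In \emph{Proc.\ STOC}, 1989.

\bibitem[Kob85]{kob}
K.~Kobayashi. On proving time constructibility of functions.
\emph{Theoretical Computer Science}, 35, 1985.

\bibitem[Lad75]{ladner}
R.~Ladner. On the structure of polynomial time reducibility.
\emph{Journal of the ACM}, 22(1), 1975.

\bibitem[LV08]{lv}
M.~Li and P.~Vit\'anyi. \emph{An Introduction to Kolmogorov Complexity and Its
Applications}. Springer, third edition, 2008.

\bibitem[RS98]{rs}
A.~Russell and R.~Sundaram. Symmetric alternation captures BPP.
\emph{Computational Complexity}, 7(2), 1998.

\bibitem[SZ99]{sz}
A.~Srinivasan and D.~Zuckerman. Computing with very weak random sources.
\emph{SIAM Journal on Computing}, 28(4), 1999.

\end{thebibliography}

\end{document}
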